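\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PPP}{\mathfrak{P}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\runs}{runs}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
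\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The degree of Noetherian operators]{Primary submodules and the degree \\ of their Noetherian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective version of the representation theorem of Chen and Cid-Ruiz for primary submodules. A primary submodule of $R^r$ of codimension $c$ and multiplicity $m$, generated at its prime in degree $d$, has $m$ Noetherian operators whose coefficients have degree at most $rcd\cdot m^{O(\log\log m)}$. The order $\log\log m$ of the exponent is optimal, already for binomial ideals. We also determine the exact worst case in terms of $d$ and $c$ for homogeneous primary ideals: it is $d^c-c(d-1)-1$.
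\end{abstract}

\maketitle

\section{Introduction}

Let $R=\kk[x_1,\ldots,x_n]$ be a polynomial ring over a field of characteristic zero, and let $U\subset R^r$ be a $\pp$-primary submodule. By the work of Ehrenpreis \cite{Ehr} and Palamodov \cite{Pal}, there are differential operators $\delta_i$ with polynomial coefficients, called \emph{Noetherian operators}, such that
$$
U=\{w\in R^r \mid \delta_i(w)\in\pp \text{ for all } i\}.
$$
Algebraic treatments appear in \cite{Bru,Obe,Cid}. The representation theorem of Chen and Cid-Ruiz \cite{CC}, proved for ideals by Cid-Ruiz, Homs and Sturmfels \cite{CHS}, matches $U$ with a point of a punctual Quot scheme, with an inverse system, and with a bimodule of operators. It produces $m$ Noetherian operators of order less than $m$, where $m$ is the multiplicity of $U$. It gives no information on the degree of their coefficients.

Our goal is to supply this information. Suppose that $\pp$ has codimension $c\ge1$ and that $U_\pp$ is generated by vectors of degree at most $d$. Theorem~\ref{thm_main} states that the $m$ operators of the representation theorem can be chosen with coefficients of degree at most
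$$
rcd\cdot m^{O(\log\log m)},
$$
with an absolute implied constant. The bound is linear in each of $r$, $c$ and $d$, and it does not involve $n$ or the degree of $\pp$. There is no hypothesis on $\pp$ or on the generators, and the coordinates need not be generic. The theorem also shows that the exponent $\log\log m$ is unavoidable. The smallest members of the responsible family look as follows.

\begin{example}\label{ex_intro}
Let $R=\mathbb{Q}[x_1,\ldots,x_4,t]$ and $\pp=(x_1,\ldots,x_4)$. The ideal
$$
U=\big(x_2-tx_1,\; x_4-tx_3,\; x_1x_3-tx_2^2,\; x_3^2-tx_2x_4\big)+\pp^3
$$
is $\pp$-primary of multiplicity $4$. It has the Noetherian operators
$$
1,\qquad \partial_{x_1}+t\partial_{x_2},\qquad \partial_{x_3}+t\partial_{x_4},\qquad
\big(\partial_{x_1}+t\partial_{x_2}+t^3\partial_{x_3}+t^4\partial_{x_4}\big)^2 .
$$
The generators have degree at most one in $t$, yet $x_4^2-t^8x_1^2\in U$. By Lemma~\ref{lem_binomial}, this relation forces a coefficient of degree at least $8$ in every set of Noetherian operators for $U$.
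\end{example}

The closest earlier estimate comes from the Macaulay matrices used by Chen, H\"ark\"onen, Krone and Leykin \cite{CHKL}. Cramer's rule applied to these matrices gives the degree bound $rd\binom{m+c-1}{c}$, which grows exponentially in $\min(m,c)$. Minors of such matrices also define the multiplicity operators of Binyamini and Novikov \cite{BN}. Heights of multivariate residues, which are closely related to Noetherian operators of complete intersections, were bounded in terms of B\'ezout numbers by Sombra and Yger \cite{SY}.

When $m$ is close to the B\'ezout number, a bound in $d$ and $c$ alone is more useful. In that range we obtain an exact answer for homogeneous ideals, namely $d^c-c(d-1)-1$. This is part of Theorem~\ref{thm_exact}, which also covers modules and Gr\"obner bases.

The paper is organized as follows. Section~\ref{sec_main} states the main theorem and proves its upper bound. Section~\ref{sec_sumsets} proves the lower bound by means of primary ideals attached to sumsets. Section~\ref{sec_exact} establishes the exact bound in $d$ and $c$.

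\section{An effective representation theorem for primary submodules}\label{sec_main}

\begin{setup}\label{setup}
We use the following notation throughout.
\begin{itemize}
\item[--] The prime $\pp\subset R$ has codimension $c\ge1$ and residue field $\FF$, and $\bar x_i\in\FF$ is the class of $x_i$. The variables are ordered in any way that makes $\bar x_{c+1},\ldots,\bar x_n$ algebraically independent over $\kk$.
\item[--] $D_n=R\langle\partial_{x_1},\ldots,\partial_{x_n}\rangle$ and $D_{n,c}=R\langle\partial_{x_1},\ldots,\partial_{x_c}\rangle$. The \emph{degree} of an operator $\sum_\alpha a_\alpha\partial^\alpha$ is the largest degree of an entry of some $a_\alpha$.
\item[--] $\BB_s=\FF[[y_1,\ldots,y_s]]$, with maximal ideal $\nn$, and $\BB=\BB_c$. A \emph{monomial} of $\BB_s^\rho$ is a vector $y^\alpha e_l$, and its \emph{order} is $|\alpha|$.
\item[--] The map $\eta\colon R\to\BB$ sends $x_i$ to $\bar x_i+y_i$ for $i\le c$, and to $\bar x_i$ for $i>c$. It identifies $\BB$ with the completion of $R_\pp$ (see \cite{CHS}). We apply $\eta$ to vectors entrywise.
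\item[--] $U\subset R^r$ is a $\pp$-primary submodule of multiplicity $m=\operatorname{length}(R_\pp^r/U_\pp)$.
\end{itemize}
\end{setup}

We begin by recalling the result that we shall make effective.

\begin{theorem}[{Chen and Cid-Ruiz \cite[Theorem 3.2]{CC}}]\label{thm_CC}
The following sets are in bijection:
\begin{itemize}
\item[(a)] $\pp$-primary submodules $U\subset R^r$ of multiplicity $m$,
\item[(b)] submodules $\VV\subset\BB^r$ of colength $m$, that is, $\FF$-points of $\Quot^m(\BB^r)$,
\item[(c)] $m$-dimensional subspaces $\WW\subset\FF[z_1,\ldots,z_c]^r$ closed under differentiation,
\item[(d)] $m$-dimensional $\FF$-subspaces $\mathcal E\subset\FF\otimes_R(D_{n,c})^r$ that are $R$-bimodules.
\end{itemize}
Here $\VV=\BB\,\eta(U)+\nn^m\BB^r$, the space $\WW=\VV^\perp$ is the annihilator of $\VV$ when $y_i$ acts as $\partial_{z_i}$, and $\mathcal E$ arises from $\WW$ by $z^\alpha\mapsto\partial_x^\alpha$. Operators in $(D_{n,c})^r$ whose images form a basis of $\mathcal E$ are Noetherian operators for $U$.
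\end{theorem}

Each of these four objects has a natural degree.

\begin{definition}
Let $\FF_{\le E}\subset\FF$ be the image of the polynomials of degree at most $E$. A vector, matrix or power series over $\FF$ has \emph{degree at most $E$} if all its coefficients lie in $\FF_{\le E}$. We write $\deg\VV$ for the least $E\in\NN$ such that $\VV$ is generated by elements of degree at most $E$. We define $\deg\WW$ and $\deg\mathcal E$ in the same way, using $\FF$-bases. Finally, $\deg U$ is the least $d$ such that $U_\pp$ is generated by vectors of polynomials of degree at most $d$.
\end{definition}

Our main result compares these degrees.

\begin{theorem}\label{thm_main}
Let $a$ be the least non-negative integer with $m\le 2^{2^a}$, and set
$$\ell=\min\{2a+2,\ \lceil\log_2c\rceil+1\}.$$
\begin{itemize}
\item[(i)] The objects that correspond under Theorem~\ref{thm_CC} satisfy $\deg\VV\le\deg U$ and
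$$
\tfrac1m\deg\VV\;\le\;\deg\WW\;=\;\deg\mathcal E\;\le\;3rc\,m^{8\ell+1}\deg\VV .
$$
In particular, $U$ has Noetherian operators $\delta_1,\ldots,\delta_m\in(D_{n,c})^r$ of degree at most $3rc\,m^{8\ell+1}\deg U$.
\item[(ii)] For every $\varepsilon>0$ and every sufficiently large $N$, there is a primary binomial ideal with the following properties. Its codimension, its multiplicity and the degrees of its generators are at most $N$. Every set of Noetherian operators for it, of any size and in the whole Weyl algebra, contains an operator of degree at least $N^{(2-\varepsilon)\ln\ln N}$.
\end{itemize}
\end{theorem}

Thus the worst case among all submodules with $r,c,m,\deg U\le N$ is $N^{\Theta(\log\log N)}$, and no bound of the form $(rc\deg U)^{O(1)}m^{o(\log\log m)}$ holds. The constant in front of $\ln\ln N$ is not determined here.

The plan for part (i) is to remove the variables $y_i$ in batches. Modulo $s$ general linear forms, a module of length $m$ is killed by $\nn^K$ as soon as $\binom{K+s}{s}\ge m$ (\S\ref{sub_sections}). A Macaulay matrix of order $K$ then suffices to eliminate the other variables (\S\ref{sub_elim}). One can reach $s=0$ in $O(\log\log m)$ batches while keeping these matrices of polynomial size (\S\ref{sub_proof}).

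Since $\deg U$ depends only on $U_\pp$, the theorem applies to arbitrary finitely generated modules without any knowledge of generators for their primary components.

\begin{corollary}\label{cor_main}
Let $M=R^r/W$ be a torsion module, where $W$ is generated in degree at most $d$. An isolated primary component of $W$ of codimension $c$ and multiplicity $m$ has $m$ Noetherian operators of degree at most $3rcd\,m^{8\ell+1}$. If $M$ has no embedded primes, these operators together form a minimal differential primary decomposition of $W$ in the sense of \cite{CS}.
\end{corollary}

\subsection{General linear sections}\label{sub_sections}
We use the theorem of Eakin and Sathaye \cite{EaS} in its graded form (see \cite{Cav}). It says that if $G$ is a standard graded algebra over an infinite field and $\dim G_K<\binom{K+s}{s}$, then $G_K=(l_1,\ldots,l_s)G_{K-1}$ for general linear forms $l_1,\ldots,l_s$.

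\begin{lemma}\label{lem_sections}
Let $M$ be a $\BB_{s'}$-module of length $m$. Let $1\le s\le s'$ and $K\ge1$ satisfy $\binom{K+s}{s}\ge m$. After a general $\kk$-linear change of the variables $y_i$, we have $\nn^KM\subset(y_1,\ldots,y_s)M$.
\end{lemma}

\begin{proof}
The module $\gr_\nn M$ is generated in degree zero. Adding generators one at a time filters it by cyclic modules $G$ generated in degree zero, and each satisfies $\dim G_K\le m-1$. The theorem of Eakin and Sathaye applies to all of them at once. Its conclusion is an open condition on the linear forms, so we may take them with coefficients in the infinite field $\kk$. It follows that $\gr_\nn M/(l_1,\ldots,l_s)\gr_\nn M$ vanishes in degree $K$. Hence $\nn^KM=(l_1,\ldots,l_s)\nn^{K-1}M+\nn^{K+1}M$, and Nakayama's lemma finishes the proof.
\end{proof}

\subsection{Eliminating a batch of variables}\label{sub_elim}
A submodule $\VV\subset\BB_s^\rho$ of colength $m$ contains $\nn^m\BB_s^\rho$. We may therefore view it as a subspace of $T=\BB_s^\rho/\nn^m\BB_s^\rho$, which has a basis of monomials. Then $\deg\VV\le E$ means that this subspace is spanned by vectors of degree at most $E$. Up to the constants $\alpha!$, the inverse system $\VV^\perp$ is the space of linear functionals on $T$ that vanish on $\VV$. A $\kk$-linear change of the $y_i$ alters neither $\deg\VV$ nor $\deg\VV^\perp$.

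The next statement is a form of Weierstrass division that keeps track of denominators.

\begin{proposition}\label{prop_elim}
Let $\VV\subset\BB_{s'}^\rho$ have colength $m$ and degree at most $E$, and put $M=\BB_{s'}^\rho/\VV$. Suppose that $\nn^KM\subset(y_1,\ldots,y_s)M$, where $0\le s\le s'$ and $K\ge1$. Set
$$
\lambda=1+m(K+1)\,\rho\binom{K+s'-s}{K}.
$$
Then there is a submodule $\VV'\subset\BB_s^{\rho'}$ of colength $m$, with $\rho'\le m$, such that
$$
\deg\VV'\le\lambda E\qquad\text{and}\qquad \deg\VV^\perp\le(\lambda-1)E+\deg(\VV')^\perp .
$$
\end{proposition}

\begin{proof}
Write $y'=(y_1,\ldots,y_s)$ and $y''=(y_{s+1},\ldots,y_{s'})$, and let $\mathfrak a=(y')+\nn^{K+1}$. The space $\bar T=\BB_{s'}^\rho/\mathfrak a\BB_{s'}^\rho$ has as a basis the set $\mathcal M$ of monomials in $y''$ of order at most $K$. Its dimension is $p=\rho\binom{K+s'-s}{K}$. If $\bar\VV$ is the image of $\VV$ in $\bar T$, then $\bar T/\bar\VV=M/(y')M$. Choose $\mathcal B\subset\mathcal M$ that gives a basis of this quotient, and put $\rho'=|\mathcal B|\le m$.

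Pick $p-\rho'$ elements of $\VV$, of degree at most $E$, that map to a basis of $\bar\VV$. Their coefficients at the monomials in $\mathcal M\setminus\mathcal B$ form a square matrix with determinant $\Delta\ne0$. Multiplying by its adjugate gives, for each $\mu\in\mathcal M\setminus\mathcal B$, an element
$$
\Delta\mu-b_\mu-g_\mu\in\VV,\qquad b_\mu\in\operatorname{span}_\FF\mathcal B,\quad g_\mu\in\mathfrak a\BB_{s'}^\rho,
$$
of degree at most $pE$. If $\mu$ has order $K$, then $\mu$ vanishes in $M/(y')M$, and so $b_\mu=0$. Give the variables $y'$ weight $K+1$ and the variables $y''$ weight $1$. Every monomial of $g_\mu$ then has larger weight than $\mu$.

Call a monomial \emph{reduced} if it is an element of $\mathcal B$ times a monomial in $y'$. Any other monomial can be written as $u\mu$ with $\mu\in\mathcal M\setminus\mathcal B$, where either $u$ involves only $y'$ or $\mu$ has order $K$. Fix one such expression for each. Define a linear map $\Theta$ on $T=\BB_{s'}^\rho/\nn^m\BB_{s'}^\rho$ by multiplying reduced monomials by $\Delta$ and setting
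$$
\Theta(u\mu)=u\,(b_\mu+g_\mu).
$$
The matrix of $\Theta$ has degree at most $pE$, and $\Theta(v)\equiv\Delta v$ modulo $\VV$ for all $v\in T$. Each monomial of $\Theta(u\mu)$ is reduced or has larger weight than $u\mu$. All monomials of $T$ have weight less than $m(K+1)$. Therefore $\Pi=\Theta^{m(K+1)}$ maps $T$ into the span $T'$ of the reduced monomials. The degree of $\Pi$ is at most $(\lambda-1)E$.

The map $\Pi$ is congruent modulo $\VV$ to a non-zero scalar, and it equals that scalar on $T'$. Hence $T'\to M$ is surjective, with kernel $\VV\cap T'=\Pi(\VV)$. This kernel is spanned by vectors of degree at most $\lambda E$.

Let $\VV'$ be the kernel of the surjection $\BB_s^{\rho'}\to M$ defined by $\mathcal B$. That surjection factors through $T'$, which is a quotient of $\BB_s^{\rho'}$ by monomials. Thus $\deg\VV'\le\lambda E$. Finally, the elements of $(\VV')^\perp$ are the functionals on $T'$ that vanish on $\Pi(\VV)$. Composing a basis of them with $\Pi$ gives a basis of $\VV^\perp$, which proves the second inequality.
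\end{proof}

\subsection{The proof of the upper bound}\label{sub_proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(i)]
The coefficients of $\eta(f)$ are constant multiples of classes of derivatives of $f$, so $\deg\VV\le\deg U$. The equality $\deg\WW=\deg\mathcal E$ holds by construction. As a subspace of $T$, the module $\VV$ is the kernel of a matrix with $m$ rows and degree $\deg\WW$. Cramer's rule gives $\deg\VV\le m\deg\WW$.

It remains to bound $\deg\WW$ in terms of $E=\deg\VV$. If $m=1$, then $\VV$ is a hyperplane in $T=\FF^r$, and Cramer's rule gives $\deg\WW\le(r-1)E$. So assume $m\ge2$.

We apply Proposition~\ref{prop_elim} repeatedly until no variables are left. The last module is $0\subset\FF^m$, whose inverse system has degree $0$. If the successive steps have factors $\lambda_0,\lambda_1,\ldots$, the inequalities of the proposition telescope to
\begin{equation}\label{eq_telescope}
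\deg\WW\le\Big(\prod_j\lambda_j-1\Big)E .
\end{equation}

The first step goes from $c$ variables to $c_0=\min(c,m)$ variables, with $K=1$. Its hypothesis is trivial if $c_0=c$, and otherwise follows from Lemma~\ref{lem_sections}. It has $\lambda_0\le1+2mrc\le3mrc$. From then on the rank $\rho$ is at most $m$.

For the remaining steps, consider the sequence
$$
0,\quad 1,\ 2,\ 4,\ \ldots,\ 2^a,\quad 2^a\cdot2^{2^0},\ 2^a\cdot2^{2^1},\ \ldots,\ 2^a\cdot2^{2^a}.
$$
It has $2a+3$ terms, the last one is at least $m$, and each term is at least twice the previous one. So at most $\ell$ terms are smaller than $c_0$. We descend from $c_0$ through these terms, and we claim that each step from $s'$ to $s$ has $\lambda\le m^8$.

If $s=0$, then $s'=1$. We take $K=m$ and get $\lambda\le1+m^2(m+1)^2\le m^8$.

If $1\le s<m$, let $K$ be least with $\binom{K+s}{s}\ge m$, so that Lemma~\ref{lem_sections} applies. Then $1\le K\le m-1$ and
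$$
\binom{K+s}{K}=\Big(1+\frac sK\Big)\binom{K-1+s}{s}\le m^2 .
$$
When $s'\le2s$, this gives $\binom{K+s'-s}{K}\le m^2$. Otherwise $s\ge2^a$ and $s'\le s^2/2^a$. In that case $\binom{2^a+s}{s}\ge2^{2^a}\ge m$, so $K\le2^a$ and $s'\le s^2/K$. Consequently
$$
\binom{K+s'-s}{K}\le\prod_{j=1}^K\Big(1+\frac{s'}j\Big)\le\prod_{j=1}^K\Big(1+\frac sj\Big)^2=\binom{K+s}{K}^2\le m^4 .
$$
In both cases $\lambda\le1+m^7\le m^8$. Now \eqref{eq_telescope} yields $\deg\WW\le3rc\,m^{8\ell+1}E$.

A basis of $\mathcal E$ of this degree lifts to operators in $(D_{n,c})^r$ that obey the same degree bound. They are Noetherian operators by Theorem~\ref{thm_CC}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
An isolated $\pp$-primary component $U$ of $W$ has $U_\pp=W_\pp$, so $\deg U\le d$. If there are no embedded primes, the total number of operators is the sum of the multiplicities. This sum is the arithmetic multiplicity, which is the minimal size of a differential primary decomposition by \cite{CS}.
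\end{proof}

\section{Primary ideals from sumsets}\label{sec_sumsets}

In this section $R=\kk[x_1,\ldots,x_c,t]$ and $\pp=(x_1,\ldots,x_c)$. We force large degrees by long chains of binomial relations, an idea that goes back to Mayr and Meyer \cite{MM}. The difficulty here is to keep the multiplicity small. We control it through the link between Hilbert functions and sumsets, in the spirit of Khovanskii \cite{Kho}.

\begin{lemma}\label{lem_binomial}
Let $U$ be a $\pp$-primary ideal with $x^\alpha-t^ex^\beta\in U$ and $x^\beta\notin U$. Then every set of Noetherian operators for $U$ in $D_{c+1}$ contains an operator of degree at least $e$.
\end{lemma}

\begin{proof}
Some $\delta$ in the set has $\delta(x^\beta)\notin\pp$. Write $\delta=\sum a_{\gamma,j}(x,t)\,\partial_x^\gamma\partial_t^j$. The map $g(t)\mapsto\delta(gx^\gamma)|_{x=0}$ is the ordinary differential operator $P_\gamma=\gamma!\sum_ja_{\gamma,j}(0,t)\,\partial_t^j$. We have $P_\beta\ne0$, and $\delta(U)\subset\pp$ gives $P_\alpha=P_\beta\circ t^e$. So the leading coefficient of $P_\alpha$ is a non-zero multiple of $t^e$.
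\end{proof}

Let $A=\{a_1,\ldots,a_c\}\subset\NN$. We write $jA$ for the $j$-fold sumset $A+\cdots+A$, with $0A=\{0\}$, and $w\cdot A$ for the dilate $\{wa_1,\ldots,wa_c\}$. Intervals are intervals of integers, and $\runs(jA)$ is the number of maximal intervals in $jA$. Put $\wt(\alpha)=\sum_i\alpha_ia_i$. For $K\ge1$, let $U(A,K)$ be the ideal generated by $\pp^{K+1}$ and the binomials
$$
x^\alpha-t^ex^\beta\qquad\text{with}\quad|\alpha|=|\beta|\le K\quad\text{and}\quad e=\wt(\alpha)-\wt(\beta)\in\{0,1\}.
$$
These generators have degree at most $K+1$. Example~\ref{ex_intro} is $U(\{0,1,3,4\},2)$.

\begin{lemma}\label{lem_runs}
The ideal $U(A,K)$ is $\pp$-primary of multiplicity $\sum_{j=0}^K\runs(jA)$. If $KA\supset[0,e]$, then every set of Noetherian operators for it contains an operator of degree at least $e$.
\end{lemma}

\begin{proof}
Grade $R/U(A,K)$ by the degree in $x$. As a $\kk[t]$-module, its part of degree $j\le K$ has one generator $v_i$ for each $i\in jA$. The relations are $v_{i+1}=tv_i$ whenever $i,i+1\in jA$. So $R/U(A,K)$ is free over $\kk[t]$, with one basis element for each maximal interval of each $jA$. This proves the first claim. If $KA\supset[0,e]$, then $v_e=t^ev_0\ne0$ in degree $K$, and Lemma~\ref{lem_binomial} applies.
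\end{proof}

We need sets whose sumsets have few runs at every stage but eventually fill a very long interval. Say that a finite set $B\subset\NN$ with $\max B\ge1$ is \emph{$K$-full} if $jB=[0,j\max B]$ for all $j\ge K$. The set $\{0,1\}$ is $K$-full for every $K\ge1$. A second family is a variant of the classical digit construction of thin additive bases.

\begin{lemma}\label{lem_digits}
For $b\ge2$ and $K\ge1$ there is a $K$-full set $B(b,K)$ with maximum $2b^K$ and at most $4Kb$ elements.
\end{lemma}

\begin{proof}
Let $B'=\{ub^i\mid 0\le u<b,\ 0\le i<K\}+\{0,b^K\}$ and $B=B'\cup(2b^K-B')$. For $j\ge K$, expansion in base $b$ shows that $jB'\supset[0,jb^K]$. The set $jB$ lies in $[0,2jb^K]$ and is symmetric about $jb^K$, so it fills that interval.
\end{proof}

\begin{lemma}\label{lem_stack}
Let $B_i$ be $K_i$-full for $1\le i\le p$, with $1\le K_1\le\cdots\le K_p$. Put $w_1=1$ and $w_{i+1}=w_iK_i\max B_i$, and let $A=w_1\cdot B_1+\cdots+w_p\cdot B_p$. Then $K_pA\supset[0,w_{p+1}]$, and for every $j\ge1$,
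$$
\runs(jA)\le\prod_{i\,:\,K_i>j}|jB_i| .
$$
\end{lemma}

\begin{proof}
We have $jA=\sum_iw_i\cdot(jB_i)$. If $K_i\le j$, then by induction on $i$ the sum of the first $i$ terms is an interval that contains $[0,w_{i+1}]$. Hence the terms with $K_i\le j$ add up to one interval. The set $jA$ is the union of its translates by the sums of elements of the remaining terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(ii)]
Fix $0<\epsilon<1/4$ and let $\xi$ be a large real number. Put
$$
\theta=1+\epsilon,\qquad I=\lfloor(\ln\xi)^{1-\epsilon}\rfloor,\qquad J=\lfloor\ln I/\ln\theta\rfloor .
$$
Note that $(4I)^{IJ}=\xi^{o(1)}$ as $\xi\to\infty$. We apply Lemma~\ref{lem_stack} to two groups of sets, in this order:
\begin{itemize}
\item[(1)] the sets $B(b_i,K_i)$ for $i=1,\ldots,J$, where $K_i=\lceil\theta^i\rceil\le I$ and $b_i=\lfloor\xi^{\epsilon\theta^{-i-1}}\rfloor$;
\item[(2)] the set $\{0,1\}$, regarded as $\lfloor\xi^{1/i}\rfloor$-full, for $i=I,I-1,\ldots,2$.
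\end{itemize}
For large $\xi$ we have $b_i\ge2$ and $\lfloor\xi^{1/I}\rfloor>I$, so the lemma applies. Let $A$ be the resulting set, and let $U=U(A,K)$ with $K=\lfloor\xi^{1/2}\rfloor$.

We first bound the multiplicity and the codimension. Let $1\le j<I$. In group (1), the condition $K_i>j$ means $\theta^i>j$, and $\sum_{\theta^i>j}\epsilon\theta^{-i-1}<1/j$. Since $|jB|\le|B|^j$, this group contributes at most $(4I)^{IJ}\xi$ to the product in Lemma~\ref{lem_stack}. Group (2) contributes at most $I^I$. So the product is at most $\xi^{1+o(1)}$. For $j=1$ every set occurs in the product, and therefore also $c=|A|\le\xi^{1+o(1)}$.

Now let $I\le j\le K$, so that only group (2) contributes. Let $i_0$ be the largest integer with $(j+1)^{i_0}\le\xi$. At most $i_0-1$ sets occur in the product, and each contributes $j+1$. Hence $\runs(jA)\le\xi/(j+1)$. Summing over all $j$, Lemma~\ref{lem_runs} gives $m\le\xi^{1+o(1)}$.

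We next bound the degree from below. By Lemmas~\ref{lem_runs} and~\ref{lem_stack}, every set of Noetherian operators for $U$ has a member of degree at least
$$
w_{p+1}\;\ge\;\prod_{i=1}^Jb_i^{K_i}\cdot\prod_{i=2}^I\lfloor\xi^{1/i}\rfloor\;\ge\;2^{-IJ-I}\,\xi^{J\epsilon/\theta\,+\,\ln I-1}.
$$
Since $J\epsilon\ge\ln I-\epsilon$, the exponent of $\xi$ is at least $(2-\epsilon)(1-\epsilon)\ln\ln\xi-O(1)$. Take $\xi=N^{1-\epsilon}$. For large $N$, the numbers $c$, $m$ and $K+1$ are at most $N$, and $w_{p+1}\ge N^{(2-6\epsilon)\ln\ln N}$. As $\epsilon$ can be arbitrarily small, the proof is complete.
\end{proof}

\begin{remark}
The same ideals show that classical Macaulay inverse systems can have superpolynomial bit size. Take $\kk=\mathbb{Q}$ and set $t=2$. Because $R/U$ is free over $\kk[t]$, we obtain an ideal primary to the origin, of the same multiplicity, whose generators have coefficients $\pm1$ and $\pm2$. Every basis of its dual space contains a functional with two non-zero values on monomials whose ratio is $2^e$, where $e\ge N^{(2-\varepsilon)\ln\ln N}$.
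\end{remark}

\section{The exact bound in terms of degree and codimension}\label{sec_exact}

We return to Setup~\ref{setup}. Let $\tR=\kk[x_0,\ldots,x_n]$, let $\PPP\subset\tR$ be the homogenization of $\pp$, and let $D=\deg(\tR/\PPP)$. Let $\nu\le m$ be the least integer with $\pp^\nu R^r\subset U$.

\begin{theorem}\label{thm_exact}
Let $c\ge2$. Suppose that $U_\pp$ is generated by vectors $f_j\in U$ of degree at most $d$, and that the quotient of $\tR^r$ by the vectors $F_j=x_0^df_j(x/x_0)$ has codimension $c$. Then $U$ has Noetherian operators $\delta_1,\ldots,\delta_m\in(D_{n,c})^r$ of degree at most $\beta-(m-\nu)D$, where
$$
\beta=\binom{r+c-1}{c}d^c-(r+c-1)d+c-1 .
$$
For $r=1$ we have $\beta=d^c-c(d-1)-1$. This value is attained by a homogeneous ideal for every $c\ge2$ and $d\ge1$, even if arbitrary sets of operators in $D_n$ are allowed.
\end{theorem}

The hypothesis holds whenever the homogenization of $U$ is generated in degree at most $d$: let the $f_j$ span the elements of $U$ of degree at most $d$. This covers homogeneous generators, and Gr\"obner bases for orders that refine the degree. We do not know whether the hypothesis can be dropped, and we make no claim of optimality for $r\ge2$.

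Let $\tM$ be the quotient of $\tR^r$ by the homogenization of $U$. Its only associated prime is $\PPP$, it has length $m$ there, and $\PPP^\nu\tM=0$. We first construct generators of low degree for $\Ext^c(\tM,\tR)$ at $\PPP$, and then convert them into operators.

\subsection{An inequality for Hilbert functions}
For subsets of the grid $\FF_q^e$, the following inequality is due to Nie and Wang \cite{NW}. For complete intersections it can be deduced from their argument and the Eisenbud--Green--Harris conjecture, whose proof is announced in \cite{OAI}. We give a direct proof that uses the supernatural bundles of Eisenbud and Schreyer \cite{EiS}. We write $h_\Gamma$ for the Hilbert function of a projective scheme $\Gamma$.

\begin{lemma}\label{lem_hilbert}
Let $\KK$ be a field of characteristic zero, and let $\Gamma\subset\PP^e_\KK=\operatorname{Proj}\KK[u_0,\ldots,u_e]$ be a finite subscheme disjoint from $\{u_0=0\}$. Suppose that its homogeneous coordinate ring has a pure resolution with shifts $0=d_0<\cdots<d_e$. Then for every closed subscheme $\Gamma'\subset\Gamma$ and every $j\ge0$,
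$$
h_{\Gamma'}(j)\ \ge\ \frac{h_\Gamma(j)}{\deg\Gamma}\,\deg\Gamma' .
$$
\end{lemma}

\begin{proof}
Add a coordinate $v$, and let $Y'\subset Y\subset\PP^{e+1}$ be the cones over $\Gamma'\subset\Gamma$. Let $\mathcal Q$ be the tautological quotient bundle on $\PP^{e+1}$. Apply the Schur functor of the partition $(d_e-e,\ldots,d_1-1,0)$ to $\mathcal Q$, and twist by $\OO(-1)$ to obtain a bundle $\mathcal U$. By Bott's theorem, each $\mathcal U(-d_i)$ has no cohomology (see \cite[\S6]{EiS}). The pure resolution then shows that $\mathcal U|_Y$ has no cohomology. Since $Y$ is a curve, $H^1(\mathcal U|_{Y'})=0$.

Let $\mathbb G_m$ act with weight $1$ on the $u_i$ and weight $0$ on $v$. It acts by scalars on the fiber of $\mathcal Q$ at the vertex. So we can linearize $\mathcal U$ in such a way that its fiber at the vertex has weight $0$. Let $b$ be the rank of $\mathcal U$. We compute the weight $j$ part of the \v Cech complex of $\mathcal U|_{Y'}$ for the cover by $\{v\ne0\}$ and $\{u_0\ne0\}$.

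On $\{v\neq0\}$, the sections of $\mathcal U$ form a graded free module with $b$ generators of weight $0$. This chart contributes dimension $b\,h_{\Gamma'}(j)$. On $\{u_0\ne0\}$, the sections of $\mathcal U$ of weight $j$ form a projective module over $\KK[u_1/u_0,\ldots,u_e/u_0]$, of some finite rank $b_j$. This chart contributes $b_j\deg\Gamma'$. Likewise the overlap contributes $b\deg\Gamma'$. The vanishing of $H^1$ gives
$$
b\,h_{\Gamma'}(j)\ge(b-b_j)\deg\Gamma' .
$$
Equality holds for $\Gamma'=\Gamma$, because $H^0$ vanishes as well. The lemma follows.
\end{proof}

\subsection{Generators of the dual module}

\begin{proposition}\label{prop_ext}
Under the hypotheses of Theorem~\ref{thm_exact}, the homogeneous elements of $\Ext^c_{\tR}(\tM,\tR)$ of degree at most $\beta-mD-c+1$ generate its localization at $\PPP$.
\end{proposition}

\begin{proof}
Let $\phi_1,\ldots,\phi_{r+c-1}$ be general $\kk$-linear combinations of the $F_j$. The $F_j$ generate $\OO_{\PP^n}(d)^r$ outside a set of codimension $c$. So for $1\le i\le c$, the maximal minors of $(\phi_1,\ldots,\phi_{r+i-1})$ generate an ideal of the expected height $i$. Let $N$ be the cokernel of $(\phi_1,\ldots,\phi_{r+c-2})$, and let $C$ be the quotient of $\tR$ by the maximal minors of this matrix. The Eagon--Northcott and Buchsbaum--Rim complexes \cite[\S A2.6]{Eis} give the following facts.
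\begin{itemize}
\item[--] The ring $C$ and the $C$-module $N$ are Cohen--Macaulay of codimension $c-1$, and they have the same degree $\rho$.
\item[--] The ring $C$ has a pure resolution with shifts $0,rd,(r+1)d,\ldots,(r+c-2)d$.
\item[--] The module $N/C\phi_{r+c-1}$ has codimension $c$ and degree $\binom{r+c-1}{c}d^c$.
\end{itemize}

Let $P\subset\tR$ be generated by $n-c+2$ general linear forms, and write $\tR=P[u_1,\ldots,u_{c-1}]$ with linear forms $u_i$. Then $C\cong\bigoplus_{i=1}^\rho P(-a_i)$ and $N\cong\bigoplus_{i=1}^\rho P(-b_i)$, where $a_1\le\cdots\le a_\rho=(r+c-2)d-c+1$. The determinant over $P$ of the map $\phi_{r+c-1}\colon C(-d)\to N$ has the same degree as its cokernel. Hence $\sum_{i=1}^\rho(a_i+d-b_i)=\binom{r+c-1}{c}d^c$, that is,
\begin{equation}\label{eq_beta}
\sum_{i=1}^{\rho-1}(a_i+d)-\sum_{i=1}^\rho b_i=\beta .
\end{equation}

Let $L\subset N$ be generated by the $F_j$. The support of $N/L$ has codimension $c$, and a general projection maps the union of its top-dimensional components birationally onto a hypersurface. Thus $\PPP\cap P=(\pi)$ with $\deg\pi=D$, the primes $(\pi)$ and $\PPP$ have the same residue field $\KK$, and $\PPP$ is the only prime over $(\pi)$ in that support. Let $N'$ and $L'$ be the localizations of $N$ and $L$ at the prime $(\pi)$ of $P$. They are free of rank $\rho$ over the discrete valuation ring $P'=P_{(\pi)}$, and $N'/L'=\tM_\PPP$ has length $m$ over $P'$.

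The fiber $C\otimes_P\KK$ defines a finite scheme $\Gamma\subset\mathbb A^{c-1}_\KK$. Its homogeneous coordinate ring is $C\otimes_P\KK[u_0]$, where each linear form $z\in P$ is sent to $\bar zu_0$. As $C$ is free over $P$, this ring inherits the pure resolution of $C$, and $h_\Gamma(j)=\#\{i\mid a_i\le j\}$.

Now let $w\in N'$ represent a non-zero socle element of $\tM_\PPP$. The class of $\pi w$ spans a one-dimensional submodule of $L'/\pi L'$. The quotient $Q$ is a $C\otimes_P\KK$-module of dimension $\rho-1$, generated by the $F_i$. Let $Q_j\subset Q$ be spanned by the $u^\alpha F_i$ with $|\alpha|\le j$. Adding the $F_i$ one at a time filters $Q$ by coordinate rings of subschemes of $\Gamma$. Lemma~\ref{lem_hilbert} therefore gives $\dim Q_j\ge\frac{\rho-1}{\rho}h_\Gamma(j)$, and since $\dim Q_j$ is an integer,
$$
\dim Q_j\ge\min\{h_\Gamma(j),\,\rho-1\}.
$$
So there are homogeneous elements $v_1,\ldots,v_{\rho-1}\in L$, with $\deg v_i\le a_i+d$, that give a basis of $Q$. By Nakayama's lemma, $v_1,\ldots,v_{\rho-1},\pi w$ is a basis of $L'$.

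Consider the $P$-linear map
$$
\varphi_w=\det(v_1,\ldots,v_{\rho-1},\,\cdot\,)\colon N\longrightarrow P .
$$
It is homogeneous of degree at most $\beta$ by \eqref{eq_beta}. It sends $L'$ into $\pi^mP'$, and $\varphi_w(w)$ has valuation $m-1$. Since $\tM$ is the image of $N$ in $N'/L'$, the map $\varphi_w$ induces an element of $H=\Hom_P(\tM,P/\pi^m)$ whose localization does not vanish on $w$. The $\tR$-submodule generated by all the $\varphi_w$ has a common kernel in $\tM_\PPP$. This kernel is a submodule that meets the socle trivially, so it is zero. By duality over $P'/\pi^m$, the $\varphi_w$ generate $H_\PPP$.

Finally, $\pi^m\tM=0$ gives $H\cong\Ext^1_P(\tM,P)(-mD)$. Graded local duality over $P$ and over $\tR$ gives $\Ext^1_P(\tM,P)\cong\Ext^c_{\tR}(\tM,\tR)(1-c)$. Both isomorphisms are $\tR$-linear, and the proposition follows.
\end{proof}

\subsection{From the dual module to Noetherian operators}
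We use standard properties of the Grothendieck residue attached to a finite free complete intersection $A[x_1,\ldots,x_c]/(q_1,\ldots,q_c)$ over a ring $A$ (see \cite{SS,Kun}). The residue is $A$-linear and commutes with base change. In the graded case it has degree $c-\sum\deg q_i$. Over an algebraically closed field it is the sum of the local residues, and each local residue generates the dual of its local algebra.

The variables $x_{c+1},\ldots,x_n$ need not be in Noether position. We deal with this by a perturbation, as in Canny's generalized characteristic polynomial \cite{Can}.

\begin{proposition}\label{prop_residue}
If $\Ext^c_{\tR}(\tM,\tR)_\PPP$ is generated by homogeneous elements of $\Ext^c_{\tR}(\tM,\tR)$ of degree at most $\kappa$, then $\deg\WW\le\kappa+c+\nu D-1$.
\end{proposition}

\begin{proof}
Take general forms $p_1,\ldots,p_c\in\PPP$ of large degree. They generate $\PPP\tR_\PPP$, and $x_0,p_1,\ldots,p_c$ is a regular sequence. Put $q_i=p_i^\nu$ and $\sigma=\sum\deg q_i$. Then $\Ext^c(\tM,\tR)\cong\Hom(\tM,\tR/(q))(\sigma)$. From now on set $x_0=1$. We find that $\Hom(R^r/U,R/(q))_\pp$ is generated by rows $h=(h_1,\ldots,h_r)$ of polynomials of degree at most $\kappa+\sigma$. These rows satisfy $\pp^\nu h_l\subset(q)$.

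\emph{The perturbation.} Write $x'=(x_1,\ldots,x_c)$ and $x''=(x_{c+1},\ldots,x_n)$. Put $\tau=x''+\epsilon\,\Xi x'$, where $\epsilon$ is a new variable and $\Xi$ is a general matrix over $\kk$. The entries of $\tau$ and the leading forms of the $q_i$ form a system of parameters for $\epsilon=1$, and hence over $\kk(\epsilon)$. So $\kk(\epsilon)[x]/(q)$ is finite and free over $\kk(\epsilon)[\tau]$. The global residue of a polynomial $g$ is then a polynomial in $\tau$ of degree at most $\deg g+c-\sigma$.

Parametrize the fiber over $\bar\tau=\bar x''+\epsilon\,\Xi\bar x'$ by setting
$$
\eta_\epsilon(g)=g(\bar x'+y,\ \bar x''-\epsilon\,\Xi y),
$$
so that $\eta_0=\eta$. The Jacobian of the $\eta_\epsilon(p_i)$ at $y=0$ is a unit in $\OO=\FF[\epsilon]_{(\epsilon)}$, because the $\eta(p_i)$ generate $\nn$. Thus the $\eta_\epsilon(p_i)$ are coordinates on $\OO[[y]]$. It follows that the local residue $\res_\epsilon$ at $y=0$, with denominators $\eta_\epsilon(q_i)$, maps $\OO[y]$ to $\OO$ and reduces to $\res_0$ modulo $\epsilon$.

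\emph{Isolating the origin.} Extend the $\epsilon$-adic valuation to an algebraic closure of $\FF(\epsilon)$. Our fiber is generic, so it meets $V(\pp)$ in $D$ reduced points $y^{(1)}=0,y^{(2)},\ldots,y^{(D)}$. As the Jacobian is a unit, each $y^{(i)}$ with $i\ge2$ has a coordinate of valuation at most $0$. For a general $\kk$-linear form $\zeta$, each $\zeta(y^{(i)})$ with $i\ge2$ also has valuation at most $0$.

Let $G(\tau,Z)$ be the characteristic polynomial of $\zeta(x')$ on the function field of $V(\pp)$ over $\kk(\epsilon)(\tau)$. It is a polynomial of total degree $D$ in $(\tau,Z)$. Scale it by an element of $\kk(\epsilon)$ so that it lies in $\kk[\epsilon][\tau,Z]$ and is not divisible by $\epsilon$. Since $\bar x''$ is algebraically independent over $\kk$, the polynomial
$$
G\big(\bar\tau,\zeta(\bar x')+Z\big)=\gamma\,Z\prod_{i=2}^D\Big(1-\frac{Z}{\zeta(y^{(i)})}\Big)\in\OO[Z]
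$$
is non-zero modulo $\epsilon$. The product has integral coefficients, so $\gamma$ is a unit of $\OO$. Define
$$
u_\epsilon(y)=G\big(\bar\tau,\zeta(\bar x')+\zeta(y)\big)\big/\zeta(y).
$$
This is given by a polynomial over $\kk[\epsilon]$ of total degree at most $D-1$ in $(\bar x,y)$. It equals $\gamma$ at the origin and vanishes at $y^{(2)},\ldots,y^{(D)}$.

\emph{The degree count.} Let $g=y^\alpha u_\epsilon^\nu\,\eta_\epsilon(h_l)$. At every point of the fiber other than the origin, $u_\epsilon$ lies locally in the ideal generated by $\eta_\epsilon(\pp)$, and so $g$ lies in the ideal generated by the $\eta_\epsilon(q_i)$. Hence $\res_\epsilon(g)$ equals the global residue of $g$. Substituting $y=x'-\bar x'$ shows that it belongs to $\kk(\epsilon)\cdot\FF_{\le e}$, where
$$
e=|\alpha|+\nu(D-1)+\kappa+c .
$$
It also belongs to $\OO$. Expanding it in a $\kk$-basis of $\FF_{\le e}$ and setting $\epsilon=0$, we conclude that $\res_0\big(y^\alpha u_0^\nu\,\eta(h_l)\big)\in\FF_{\le e}$. This residue is zero when $|\alpha|\ge\nu$.

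Therefore, for all $\alpha$ and all our rows $h$, the functional
$$
\BB^r\to\FF,\qquad v\mapsto\res_0\big(y^\alpha u_0^\nu\;\eta(h)\cdot v\big)
$$
has degree at most $\kappa+c+\nu D-1$. The rows $\eta(h)$ generate $\Hom_\BB(\BB^r/\VV,\BB/(\eta(q)))$, the element $u_0$ is a unit of $\BB$, and $\res_0$ generates the dual of $\BB/(\eta(q))$. So these functionals span $\VV^\perp=\WW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exact}]
Propositions~\ref{prop_ext} and~\ref{prop_residue} give $\deg\mathcal E=\deg\WW\le\beta-(m-\nu)D$. A basis of this degree lifts to the required operators by Theorem~\ref{thm_CC}.

For optimality we use the chain of binomials familiar from the effective Nullstellensatz \cite{Kol}:
$$
U=\big(x_1^d-t^{d-1}x_2,\ \ldots,\ x_{c-1}^d-t^{d-1}x_c,\ x_c^d\big)\subset\kk[x_1,\ldots,x_c,t].
$$
This is a homogeneous complete intersection with radical $(x_1,\ldots,x_c)$, so it is primary. Over $\kk(t)$ its quotient ring is $\kk(t)[x_1]/(x_1^{d^c})$, with $x_j=t^{1-d^{j-1}}x_1^{d^{j-1}}$. It follows that $(x_1\cdots x_c)^{d-1}\notin U$ and
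$$
x_1^{d^c-1}-t^{\,d^c-c(d-1)-1}(x_1\cdots x_c)^{d-1}\in U .
$$
Lemma~\ref{lem_binomial} completes the proof.
\end{proof}

\end{document}
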